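\documentclass[11pt,onecolumn,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\I}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cl}[1]{\mathcal{#1}}
\allowdisplaybreaks

\begin{document}
\title{Keyless Communication Under Jamming via States Known at the Transmitter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies arbitrarily varying channels that depend both on a jamming sequence and on an i.i.d.\ state known non-causally at the transmitter, when the legitimate terminals share no randomness. The Gaussian case is dirty paper coding against a jammer, for which Sarwate and Gastpar found the capacity only for part of the parameter range. We determine it for all parameters. With input power $P$, state power $Q$, jamming power $\Lambda$, and noise power $\sigma^2$, it equals
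\[
\frac12\log\left(1+\frac{\big[P-([\Lambda-P-Q]^+)^2/(4Q)\big]^+}{\Lambda+\sigma^2}\right).
\]
In particular, Costa's rate is achievable exactly when $\Lambda\le P+Q$, however weak the transmitter is. We extend the result to a jammer that has a noisy observation of the state. For finite alphabets with input and jamming constraints, we derive single-letter lower and upper bounds. Apart from one threshold value of the jamming budget, they meet whenever the jamming cost is determined by the channel that the jammer induces. This gives a Gel'fand--Pinsker counterpart of the Csisz\'ar--Narayan theorem, in which the jammer must imitate the state as well as the input. All capacities are achieved by deterministic encoders under the maximal error criterion. The scheme uses the state both for precoding and as the source of a key of negligible rate.
\end{abstract}

\section{Introduction}
A jammer that knows the codebook can do more than add noise. It can transmit a forged codeword, and the receiver may be unable to tell which of two messages is authentic. The Arbitrarily Varying Channel (AVC) \cite{BBT} models this threat, and a channel on which the forgery succeeds is called symmetrizable \cite{Ericson,CN88}. The effect is severe. The Gaussian AVC has capacity $\frac12\log(1+P/(\Lambda+\sigma^2))$ when the terminals share randomness \cite{HN87}. Without it, the capacity for average error is the same if $P>\Lambda$ and is zero if $P\le\Lambda$ \cite{CN91}.

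Several resources are known to protect against forgery.
\begin{enumerate}[i)]
\item A shared key: $O(\log n)$ secret bits suffice to reach the capacity of randomized codes of length $n$ \cite{Ahlswede78,SG}. The same question with a random state known to the transmitter and to the jammer, and with shared randomness, is solved in \cite{BDP}.
\item Correlated sources at the two terminals: any positive correlation can replace the shared randomness \cite{AC97}.
\item Knowledge of the jamming sequence at the transmitter, either non-causally \cite{Ahlswede86} or causally \cite{PS19}.
\end{enumerate}

The work closest to ours is that of Sarwate and Gastpar \cite{SG}. They consider a fourth resource, which the receiver does not share: a Gaussian interference that is known only to the transmitter, as in Costa's problem \cite{Costa}. They show that dirty paper coding succeeds when the part of the received signal that is aligned with the auxiliary codeword is stronger than the jammer. This gives the capacity when Costa's own parameters satisfy that condition. They also observe that the capacity is zero when $\Lambda>(\sqrt P+\sqrt Q)^2$. To our knowledge, the capacity between these two regimes has remained open, as has the range of parameters for which it is positive. We are also not aware of a capacity theorem for the corresponding finite-alphabet problem, the Gel'fand--Pinsker channel \cite{GP} with a jammer and without shared randomness.

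In this paper, we solve the Gaussian problem for all parameters, and we extend the solution to a jammer with a noisy view of the state. For finite alphabets we give lower and upper bounds and show that they meet under a mild condition on the jamming cost. The answer has the same form in both settings. The rate is the Gel'fand--Pinsker rate against the worst memoryless jammer, and the only restriction is that the jammer cannot afford to imitate the \emph{pair} formed by the input and the state. This holds even though the receiver learns only a part of the state.

Our scheme builds on the approach of ZivariFard and Wang to covert communication \cite{ZW}, which in turn extends \cite{Keyless}. They use one state sequence for two purposes, Gel'fand--Pinsker precoding with a likelihood encoder and the generation of a secret key. In the Gaussian case they also add a multiple of the state to the input in order to control the power that the adversary receives. We use these three devices against a jammer instead of a warden. The main difficulty is the delivery of the key. In \cite{ZW} an initial key starts a block-Markov chain. Here there is no initial key, and a preamble is useless because the jammer can concentrate its budget on it. We therefore spread the key over the whole block, on a sparse set of positions at which the transmitter cancels the state or reports it exactly. The number of keys is reduced by Ahlswede's elimination technique \cite{Ahlswede78}. Pairwise comparison of candidate codewords, and their separate treatment in increasing and decreasing order, come from \cite{CN88}. The fact that an adversary cannot forge a set of coordinates with unusually low variance was used for keyless authentication in \cite{Graves}.

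\textit{Notation:} We write $[k]=\{1,\dots,k\}$ and $[a]^+=\max\{a,0\}$. Random variables are denoted by capital letters and $X^n=(X_1,\dots,X_n)$. Mutual information is denoted by $\I$, and $h_b$ is the binary entropy function. The set of functions from $\cl S$ to $\cl X$ is $\cl X^{\cl S}$. Logarithms are to base 2. Codebook sizes such as $2^{nR}$ are rounded up, and $o(1)$ refers to $n\to\infty$.

Section~\ref{sec:model} describes the model. Section~\ref{sec:main} gives the results for finite alphabets, and Section~\ref{sec:gauss} treats Gaussian channels. Section~\ref{sec:concl} concludes the paper. The remaining proofs are in the appendices.

\section{System Model}\label{sec:model}
Consider a memoryless channel $W(y|x,s,j)$ with finite alphabets, where $x$ is the input, $s$ is the state, and $j$ is the jamming symbol. The state sequence $S^n$ is i.i.d.\ according to $P_S$, which has full support on an alphabet with $|\cl S|\ge2$. The transmitter knows $S^n$ non-causally. The receiver and the jammer do not know it. We call $t=(x,s)$ the \emph{full input}, and we write $W(y|t,j)$ and $\cl T=\cl X\times\cl S$.

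The cost functions $g$ on $\cl X$ and $c$ on $\cl J$ are nonnegative, and each vanishes at some letter. The budgets $\Gamma$ and $\Lambda$ are positive. A jamming sequence is \emph{admissible} if $\sum_i c(j_i)\le n\Lambda$. Let $\cl Q$ be the set of distributions $q$ on $\cl J$ with $\sum_jq(j)c(j)\le\Lambda$. Given $(U,X,S)$, we denote by $Y_q$ the channel output when $J\sim q$ is independent of $(U,X,S)$.

\begin{definition}\label{def:code}
A $(2^{nR},n)$ code consists of:
\begin{itemize}
\item a message set $\cl M=[2^{nR}]$;
\item an encoder that maps $(m,s^n)$ to an input $x^n$ with $\sum_ig(x_i)\le n\Gamma$, either by a function (a deterministic encoder) or by a random map that uses private randomness (a stochastic encoder);
\item a decoder that maps $y^n$ to an estimate $\hat m$.
\end{itemize}
\end{definition}

The code is known to the jammer. Let $e(m,j^n)$ be the error probability for message $m$ and jamming sequence $j^n$, averaged over the state, the channel, and the encoder. The \emph{average error} is the maximum of $|\cl M|^{-1}\sum_me(m,j^n)$ over admissible $j^n$. The \emph{maximal error} is the maximum of $e(m,j^n)$ over $m$ and admissible $j^n$, so it allows the jammer to know the message. A rate is achievable if the error can be made to vanish as $n\to\infty$.

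The two kinds of encoder and the two error criteria define four capacities. We prove every lower bound for deterministic encoders and maximal error, and every upper bound for stochastic encoders and average error. Each of our bounds therefore applies to all four, and we write $C$ for any of them.

\begin{definition}[\cite{Ericson,CN88}]\label{def:sym}
Let $V(y|u,j)$ be an AVC with input alphabet $\cl U$. A kernel $p(j|u)$ \emph{symmetrizes} $V$ if
\begin{equation}\label{eq:sym}
\sum_jp(j|u')V(y|u,j)=\sum_jp(j|u)V(y|u',j)\qquad\text{for all }u,u',y.
\end{equation}
The \emph{cost} of a kernel under a distribution $P$ on $\cl U$ is $\sum_{u,j}P(u)p(j|u)c(j)$. We denote by $\Lambda_0(V,P)$ the least cost of a symmetrizing kernel, with $\Lambda_0(V,P)=\infty$ if there is none.
\end{definition}

The symmetrizing kernels form a compact set that does not depend on $P$. Hence $\Lambda_0(V,\cdot)$ is either identically infinite, or concave and continuous. We apply the definition to $W$ with input alphabet $\cl T$, and we set
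\[
\Lambda^*\triangleq\max\big\{\Lambda_0(W,P_{XS}):\ P_{XS}=P_SP_{X|S},\ \E g(X)\le\Gamma\big\}.
\]

Both of our coding schemes rely on the following lemma.

\begin{lemma}[Likelihood encoder \cite{Cuff,SCP}]\label{lem:le}
Let $(U,S)$ be finite-valued or jointly Gaussian, and let $R'>\I(U;S)$. Draw at least $2^{nR'}$ codewords $u^n(\ell)$ independently from $P_U^{\otimes n}$. Consider two laws of $(L,S^n)$.
\begin{itemize}
\item Under the \emph{real law}, $S^n\sim P_S^{\otimes n}$, and $L=\ell$ with probability proportional to $P_{S|U}^{\otimes n}(S^n|u^n(\ell))$. If all these numbers vanish, $L$ is uniform.
\item Under the \emph{ideal law}, $L$ is uniform and $S^n\sim P_{S|U}^{\otimes n}(\cdot|u^n(L))$.
\end{itemize}
The total variation distance between the two laws, averaged over the codebook, tends to zero.
\end{lemma}

Indeed, the two laws have the same conditional distribution of $L$ given $S^n$. Their distance is therefore the distance between the marginals of $S^n$, whose mean vanishes by the soft covering lemma \cite[Secs.~IV and VII]{Cuff}.

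\section{Main Results}\label{sec:main}
We first give a lower bound and an upper bound. We then show that they meet, and we work out two examples.

\subsection{Lower and Upper Bounds}
A joint distribution $P_{USX}$ induces an AVC with input $u$, namely
\begin{equation}\label{eq:V}
V(y|u,j)\triangleq\sum_{t\in\cl T}P_{XS|U}(t|u)W(y|t,j).
\end{equation}

\begin{theorem}\label{thm:lower}
Let
\begin{subequations}
\begin{equation}
\cl F_{\rm L}=\Big\{R\ge0:\ \exists P_{USX}\in\cl G_{\rm L}:\ R<\min_{q\in\cl Q}\I(U;Y_q)-\I(U;S)\Big\},
\end{equation}
where
\begin{equation}
\cl G_{\rm L}\triangleq\left\{\begin{aligned}
&P_{USX}=P_SP_{UX|S}:\\
&\cl U\text{ is finite and }P_U\text{ has full support}\\
&\E g(X)<\Gamma\\
&\Lambda_0(V,P_U)>\Lambda
\end{aligned}\right\}.
\end{equation}
\end{subequations}
Every rate in $\cl F_{\rm L}$ is achievable.
\end{theorem}

Theorem~\ref{thm:lower} is proved in Appendix~\ref{app:lower}. The transmitter selects one of $n^2$ Gel'fand--Pinsker codebooks by means of a key that it derives from the state. The receiver lists the plausible codewords of all the codebooks and compares them in pairs. The condition $\Lambda_0(V,P_U)>\Lambda$ ensures that the authentic codeword wins every comparison.

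\begin{theorem}\label{thm:upper}
Let
\begin{subequations}
\begin{equation}
\cl F_{\rm U}=\Big\{R\ge0:\ \exists P_{USX}\in\cl G_{\rm U}:\ R\le\min_{q\in\cl Q}\I(U;Y_q)-\I(U;S)\Big\},
\end{equation}
where
\begin{equation}
\cl G_{\rm U}\triangleq\left\{\begin{aligned}
&P_{USX}=P_SP_{UX|S}:\\
&\cl U=\cl X^{\cl S},\quad X=U(S)\\
&\E g(X)\le\Gamma\\
&\Lambda_0(W,P_{XS})\ge\Lambda
\end{aligned}\right\}.
\end{equation}
\end{subequations}
Every positive achievable rate belongs to $\cl F_{\rm U}$. In particular, $C=0$ if $\Lambda>\Lambda^*$.
\end{theorem}

Theorem~\ref{thm:upper} is proved in Appendix~\ref{app:upper}. The two bounds differ in what the jammer has to imitate. In Theorem~\ref{thm:lower} it is the auxiliary codeword, and in Theorem~\ref{thm:upper} it is the full input, which can be much more expensive.

\subsection{Capacity}
We say that the jamming cost is \emph{consistent} if any two distributions $q,q'$ on $\cl J$ with $\sum_jq(j)W(\cdot|\cdot,j)=\sum_jq'(j)W(\cdot|\cdot,j)$ have the same expected cost. This holds for every cost function when the channels $W(\cdot|\cdot,j)$, $j\in\cl J$, are linearly independent. It holds for every channel when the jammer is unconstrained, that is, when $c\equiv0$.

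\begin{theorem}\label{thm:cap}
If the jamming cost is consistent and $\Lambda<\Lambda^*$, then
\begin{equation}\label{eq:cap}
C=\max_{P_{USX}\in\cl G_{\rm U}}\ \min_{q\in\cl Q}\ \big[\I(U;Y_q)-\I(U;S)\big].
\end{equation}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:upper}, only achievability remains. Since $\Lambda<\Lambda^*$, some element of $\cl G_{\rm U}$ has $\Lambda_0(W,P_{XS})>\Lambda$. Mixing it with a small weight of a constant zero-cost input makes the input constraint strict as well. By the concavity of $\Lambda_0$, the distributions that satisfy both constraints strictly are then dense in $\cl G_{\rm U}$. The objective in \eqref{eq:cap} is continuous, so it suffices to treat one such $P_{USX}$. We delete the letters $u$ of probability zero.

Fix a small $\theta>0$ and toss a coin that is independent of $(U,S)$. With probability $1-\theta$, let $\tilde U=U$ and $\tilde X=X$. With probability $\theta$, let $\tilde X$ be uniform on $\cl X$ and independent of $S$, and let $\tilde U=(\tilde X,S)$. The alphabet of $\tilde U$ is the disjoint union of $\cl U$ and $\cl T$, and every letter has positive probability. Let $\tilde V$ be the AVC induced by $(\tilde U,S,\tilde X)$. Then $\tilde V(y|t,j)=W(y|t,j)$ for $t\in\cl T$, and $\tilde V(y|u,j)=V(y|u,j)$ for $u\in\cl U$.

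Suppose that $p$ symmetrizes $\tilde V$. Applying \eqref{eq:sym} to two letters of $\cl T$ shows that the restriction of $p$ to $\cl T$ symmetrizes $W$. For $u\in\cl U$ and $t'\in\cl T$ we then have
\begin{align*}
\sum_jp(j|u)W(y|t',j)
&\overset{(a)}{=}\sum_jp(j|t')V(y|u,j)\\
&\overset{(b)}{=}\sum_tP_{XS|U}(t|u)\sum_jp(j|t')W(y|t,j)\\
&\overset{(c)}{=}\sum_j\Big[\sum_tP_{XS|U}(t|u)p(j|t)\Big]W(y|t',j),
\end{align*}
where
\begin{itemize}
\item[$(a)$] follows from \eqref{eq:sym} for the letters $u$ and $t'$;
\item[$(b)$] follows from \eqref{eq:V};
\item[$(c)$] follows since the restriction of $p$ symmetrizes $W$.
\end{itemize}
Thus $p(\cdot|u)$ and $\sum_tP_{XS|U}(t|u)p(\cdot|t)$ induce the same channel, and by consistency they have the same expected cost. Averaging over $u$ and dropping the nonnegative contribution of the letters in $\cl T$ gives
\[
\Lambda_0(\tilde V,P_{\tilde U})\ge(1-\theta)\Lambda_0(W,P_{XS}).
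\]
This also holds when $W$ has no symmetrizing kernel, since then $\tilde V$ has none. For small $\theta$ the right-hand side exceeds $\Lambda$ and $\E g(\tilde X)<\Gamma$, so the new distribution is in $\cl G_{\rm L}$.

The variable $\tilde U$ reveals the outcome of the coin. Hence, with $\tilde Y_q$ denoting the new output,
\[
\I(\tilde U;\tilde Y_q)\ge(1-\theta)\I(U;Y_q),\qquad
\I(\tilde U;S)\le\I(U;S)+\theta\log|\cl S|.
\]
We apply Theorem~\ref{thm:lower} and let $\theta\to0$.
\end{proof}

For an unconstrained jammer, $\Lambda^*$ is either $0$ or $\infty$, and we obtain a dichotomy.

\begin{corollary}\label{cor:free}
Let $c\equiv0$. If $W$, regarded as an AVC with input $(x,s)$, is symmetrizable, then $C=0$. Otherwise,
\[
C=\max_{P_{U|S}:\ \E g(U(S))\le\Gamma}\ \min_q\ \big[\I(U;Y_q)-\I(U;S)\big],
\]
where $\cl U=\cl X^{\cl S}$ and $X=U(S)$.
\end{corollary}

\begin{remark}[Comparison with AVCs Without States]
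For a constant state, \eqref{eq:cap} becomes the formula of Csisz\'ar and Narayan \cite{CN88} for average error. The maximal-error problem for deterministic codes without a state is open in general, since it contains Shannon's zero-error problem \cite{Ahlswede70}. A nondegenerate state removes this difficulty, because the encoder can draw from it randomness that the jammer does not know.
\end{remark}

\subsection{Intuitions and Examples}
\subsubsection{Why must the jammer imitate the whole state?}
A forged codeword can be exposed at the positions where the authentic codeword carries a letter of $\cl T$. At those positions the receiver knows the full input, so it sees the jammer's action through the channel $W$ itself. The jammer does not know where these positions are and must therefore behave correctly everywhere. An arbitrarily small fraction of such positions is enough.

\subsubsection{Example (Correlated sources)}
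Let $c\equiv0$ and $Y=(Y',S')$, with $W(y',s'|x,s,j)=W'(y'|x,j)P(s'|s)$, where $P(\cdot|s)$ is not the same for all $s$. Summing \eqref{eq:sym} over $y'$ shows that $W$ is not symmetrizable. By Corollary~\ref{cor:free} with $U$ independent of $S$, the rate $\max_{P_X}\min_q\I(X;Y'_q)$ is achievable, even if $W'$ is symmetrizable. This recovers the theorem of Ahlswede and Cai \cite{AC97}.

\subsubsection{Example (Binary dirty paper)}
Let $Y=X\oplus S\oplus J$ with $S$ uniform, $g(x)=x$, $c(j)=j$, $\Gamma\le\frac12$, and $\Lambda<\frac12$. The cost is consistent. A kernel symmetrizes $W$ if and only if $\E[(-1)^J|x,s]=b(-1)^{x\oplus s}$ for a constant $b\in[-1,1]$. Hence $\Lambda_0(W,P_{XS})=\frac12$ whenever $X\oplus S$ is uniform.

The worst $q$ is Bernoulli$(\Lambda)$, since it gives a degraded version of every other choice. The objective in \eqref{eq:cap} is concave in $P_{U|S}$ by Lemma~\ref{lem:strat} in Appendix~\ref{app:upper}. It is also invariant under replacing $S$ by $S\oplus1$ and $U$ by $U(\cdot\oplus1)$, which preserves $X$. It therefore has a maximizer with $X\oplus S$ uniform, and the constraint on $\Lambda_0$ is inactive. Thus $C$ is the capacity of the binary dirty paper channel with noise Bernoulli$(\Lambda)$, which is the upper concave envelope in $\Gamma$ of $[h_b(\Gamma)-h_b(\Lambda)]^+$ \cite{BCW}. It is positive for every $\Gamma>0$. Without the state, the capacity is zero for $\Gamma\le\Lambda$ \cite{CN88}.

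\section{Gaussian Channels}\label{sec:gauss}
Consider the channel
\begin{equation}\label{eq:gch}
Y_i=X_i+S_i+J_i+Z_i,\qquad S_i=\hat S_i+E_i,
\end{equation}
where $Z_i\sim\cl N(0,\sigma^2)$, $\hat S_i\sim\cl N(0,Q-D)$, and $E_i\sim\cl N(0,D)$ are mutually independent and i.i.d.\ over time. We assume $P,\Lambda,\sigma^2>0$ and $0<D\le Q$. The transmitter knows $S^n$ and must satisfy $\|X^n\|^2\le nP$.

The jammer knows $\hat S^n$, so $D$ is its mean square error about the state. It chooses $J^n$ as a Borel function of $\hat S^n$ with $\|J^n\|^2\le n\Lambda$. Codes and errors are defined as in Section~\ref{sec:model}, with such functions in place of admissible sequences. The case $D=Q$ is the model of \cite{SG}. We denote the capacity by $C_{\rm G}$.

For $0\le\gamma\le\sqrt{P/Q}$, let
\[
\Phi(\gamma)\triangleq P-\gamma^2Q+(1+\gamma)^2D,\qquad \Lambda_{\rm G}^*\triangleq\max_\gamma\Phi(\gamma).
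\]
A direct calculation gives $\Lambda^*_{\rm G}=P+QD/(Q-D)$ if $D<(Q-D)\sqrt{P/Q}$, and $\Lambda^*_{\rm G}=D(1+\sqrt{P/Q})^2$ otherwise. For $\Lambda\le\Lambda^*_{\rm G}$, let $\gamma_\Lambda$ be the smallest $\gamma\ge0$ with $\Phi(\gamma)\ge\Lambda$.

\begin{theorem}\label{thm:gauss}
If $\Lambda>\Lambda^*_{\rm G}$, then $C_{\rm G}=0$. If $\Lambda<\Lambda^*_{\rm G}$, then
\begin{equation}\label{eq:gcap}
C_{\rm G}=\frac12\log\left(1+\frac{P-\gamma_\Lambda^2Q}{\Lambda+\sigma^2}\right).
\end{equation}
If $\Lambda=\Lambda^*_{\rm G}$, the right-hand side of \eqref{eq:gcap} is an upper bound on $C_{\rm G}$.
\end{theorem}

For $D=Q$ we have $\Phi(\gamma)=P+Q+2\gamma Q$, and the upper bound at $\Lambda=\Lambda^*_{\rm G}$ is zero. We thus obtain the capacity for all parameters.

\begin{corollary}\label{cor:gauss}
If the jammer has no information about the state, then
\[
C_{\rm G}=\begin{cases}
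\dfrac12\log\Big(1+\dfrac{P}{\Lambda+\sigma^2}\Big),&\Lambda\le P+Q,\\[2ex]
\dfrac12\log\Big(1+\dfrac{P-(\Lambda-P-Q)^2/(4Q)}{\Lambda+\sigma^2}\Big),&P+Q<\Lambda<(\sqrt P+\sqrt Q)^2,\\[2ex]
0,&\Lambda\ge(\sqrt P+\sqrt Q)^2.
\end{cases}
\]
\end{corollary}

\begin{remark}[Comparison with the Results in \cite{SG}]
The sufficient condition of \cite{SG} for Costa's rate is
\[
\Lambda<\frac{(P+\alpha_0Q)^2}{P+\alpha_0^2Q},\qquad\alpha_0=\frac{P}{P+\Lambda+\sigma^2}.
\]
By the Cauchy--Schwarz inequality, the fraction on the right is strictly less than $P+Q$, and it tends to zero as $P\to0$. Corollary~\ref{cor:gauss} shows that the exact condition is $\Lambda\le P+Q$. For example, if $P=\sigma^2=1$, $Q=10$, and $\Lambda=9$, the fraction is $441/131\approx3.4$, yet Costa's rate is achievable.
\end{remark}

\begin{remark}[Intuitions]
The transmitter announces its key by silence. It cancels the state on a sparse set of positions that depends on the key, so that only the jamming and the noise are received there. The jammer cannot forge a second silent set, because it cannot cancel the part of $X+S$ that it does not know. With $X=X^*+\gamma S$ at full power, this part has variance $\Phi(\gamma)$. When $\Lambda>P+D$, the transmitter must spend the power $\gamma_\Lambda^2Q$ on amplifying the state, and this power carries no message.
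\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
The upper bounds are proved in Appendix~\ref{app:gauss}. Here we prove achievability for $\Lambda<\Lambda^*_{\rm G}$. The function $\Phi$ is concave with $\Phi'(0)>0$, so it increases strictly up to its maximizer. It therefore suffices to achieve every $R<\frac12\log(1+P^*/(\Lambda+\sigma^2))$, where $P^*>0$ and $\gamma\ge0$ satisfy
\begin{equation}\label{eq:gpar}
P^*+\gamma^2Q<P,\qquad P^*+(1+\gamma)^2D>\Lambda.
\end{equation}

\subsubsection{Parameters}
Let $X^*\sim\cl N(0,P^*)$ be independent of $(\hat S,E)$, and let
\[
\alpha=\frac{P^*}{P^*+\Lambda+\sigma^2},\qquad U=X^*+\alpha(1+\gamma)S,\qquad
\nu=(1-\alpha)^2P^*+\alpha^2(\Lambda+\sigma^2).
\]
Write $\omega=\E U^2$. Then $\I(U;S)=\frac12\log(\omega/P^*)$ and $P^*/\nu=1+P^*/(\Lambda+\sigma^2)$. We can therefore choose $R'>\I(U;S)$ and $\delta>0$ such that
\begin{equation}\label{eq:grate}
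R+R'<\frac12\log\frac{\omega}{\nu+\delta}-\frac{\delta\log e}{2\omega}.
\end{equation}
Let $G\sim\cl N\big(0,P^*+(1+\gamma)^2D+\sigma^2\big)$. By \eqref{eq:gpar}, there are constants $B$ and $b$ with
\begin{equation}\label{eq:gB}
\Lambda+\sigma^2<b<\E\min\{G^2,B\}.
\end{equation}

\subsubsection{Codebook generation}
Let $r$ be the largest prime with $r^2<n$, so that $r^2/n\to1$. Identify $r^2$ of the first $n-1$ positions with the plane $\mathbb F_r^2$. A key $k$ is a polynomial over $\mathbb F_r$ of degree at most two, so there are $r^3$ keys. Its silent set $\cl I_k$ is its graph, and its data positions are $\cl D_k=[n-1]\setminus\cl I_k$. Let $n'=|\cl D_k|=n-1-r$.

We use two standard properties of this family. Distinct silent sets share at most two positions. For a uniformly random key, the values at distinct points of $\mathbb F_r$ are pairwise independent and uniform.

For each key $k$, draw independent codewords $u(k,m,\ell)\in\mathbb R^{\cl D_k}$, $m\in[2^{nR}]$, $\ell\in[2^{nR'}]$, with i.i.d.\ $\cl N(0,\omega)$ entries.

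\subsubsection{Encoding}
For now the encoder is stochastic and chooses a uniform key $K$. It selects $L$ by the likelihood encoder of Lemma~\ref{lem:le}, applied to the codewords $u(K,m,\cdot)$ and the states on $\cl D_K$. With $U=u(K,m,L)$, it sends
\[
X_i=\begin{cases}U_i-\alpha(1+\gamma)S_i+\gamma S_i,&i\in\cl D_K,\\-S_i,&i\in\cl I_K,\\0,&i=n.\end{cases}
\]
If this sequence violates the power constraint, it sends zeros instead.

\subsubsection{Decoding}
The receiver chooses a key $\hat K$ that minimizes
\[
A_k\triangleq\frac1r\sum_{i\in\cl I_k}\min\{Y_i^2,B\}.
\]
It then looks for a unique codeword $u$ in codebook $\hat K$ with
\begin{equation}\label{eq:gdec}
\|u\|^2\ge n'(\omega-\delta),\qquad\|u-\alpha Y_{\cl D_{\hat K}}\|^2\le n'(\nu+\delta),
\end{equation}
and outputs its message. We say that the scheme \emph{fails} if the power constraint is violated, if $\hat K\ne K$, or if $U$ is not the unique codeword of codebook $K$ that satisfies \eqref{eq:gdec}.

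\subsubsection{Analysis for random codebooks}
Fix $m$ and a jamming function. The estimates below are uniform in both. By Lemma~\ref{lem:le}, we may use the ideal law at a cost of $o(1)$. Under this law, averaged over the codebooks, $K$ is independent of $(\hat S^n,E^n)$. Given $K$, the variables $X_i^*=U_i-\alpha(1+\gamma)S_i$, $i\in\cl D_K$, are i.i.d.\ $\cl N(0,P^*)$ and independent of $(\hat S^n,E^n)$. The other codewords are independent of all these variables. The power constraint holds with probability $1-o(1)$, by \eqref{eq:gpar} and since $r=o(n)$. We may thus analyze the input without its replacement by zeros.

\emph{The true key.} Condition on $\hat S^n$, which fixes $J^n$. On $\cl I_K$ we have $Y_i=J_i+Z_i$. The $r$ terms of $A_K$ are pairwise independent and lie in $[0,B]$. Moreover,
\[
\E[A_K|\hat S^n]\le\frac{\|J^n\|^2}{r^2}+\sigma^2\le\Lambda+\sigma^2+o(1).
\]
By \eqref{eq:gB} and Chebyshev's inequality, $A_K<b$ with probability $1-o(1)$.

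\emph{The false keys.} Condition on $(K,\hat S^n)$ and let $k\ne K$. At least $r-2$ positions of $\cl I_k$ lie in $\cl D_K$. At these positions
\[
Y_i=\big[X_i^*+(1+\gamma)E_i+Z_i\big]+\big[(1+\gamma)\hat S_i+J_i\big].
\]
The first brackets are independent copies of $G$, and the second brackets are constants. For every constant $\mu$ and every $a\ge0$ we have $\Pb(|G+\mu|>a)\ge\Pb(|G|>a)$. Hence each of these terms of $A_k$ has mean at least $\E\min\{G^2,B\}$. By \eqref{eq:gB} and Hoeffding's inequality, $\Pb(A_k\le b)$ is exponentially small in $r$. A union bound over the $r^3$ keys shows that $\hat K=K$ with probability $1-o(1)$.

\emph{The message.} On $\cl D_K$ we have
\[
U_i-\alpha Y_i=(1-\alpha)X_i^*-\alpha Z_i-\alpha J_i.
\]
The variables $(1-\alpha)X_i^*-\alpha Z_i$ are i.i.d.\ and independent of $J^n$, and $\|J^n\|^2\le n'\Lambda(1+o(1))$. So $U$ satisfies \eqref{eq:gdec} with probability $1-o(1)$. Any other codeword of codebook $K$ is independent of $Y^n$. Bounding its density on the set \eqref{eq:gdec}, and the volume of the ball there, shows that it satisfies \eqref{eq:gdec} with probability at most
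\[
(2\pi\omega)^{-n'/2}\,e^{-n'(\omega-\delta)/(2\omega)}\,\big(2\pi e(\nu+\delta)\big)^{n'/2}
=\Big(\frac{\nu+\delta}{\omega}\Big)^{n'/2}e^{n'\delta/(2\omega)}.
\]
By \eqref{eq:grate}, the union bound over these codewords is $o(1)$. The failure probability, averaged over the codebooks, is therefore $o(1)$.

\subsubsection{Fixing the codebooks}
Let $f_k(m,\hat s^n,j^n)$ be the failure probability under the real law, given $K=k$, $\hat S^n=\hat s^n$, and $J^n=j^n$. It depends only on codebook $k$, so the variables $f_k$ are independent.

Two Gaussian laws with covariance $v\mathbf I$ and means at distance $d$ are within total variation distance $d/\sqrt v$. Hence $f_k$ and its mean are Lipschitz in $\hat s^n$ and $j^n$, with constants $1/\sqrt D$ and $1/\sigma$. Fix $\epsilon>0$. The set
\[
\{\|\hat s^n\|^2\le2nQ\}\times\{\|j^n\|^2\le n\Lambda\}
\]
has a net of $e^{O(n\log n)}$ points that approximates these functions within $\epsilon$. For each message and each net point, Hoeffding's inequality shows that $r^{-3}\sum_kf_k$ exceeds its mean by more than $\epsilon$ with probability at most $e^{-2\epsilon^2r^3}$.

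Since $r^3\sim n^{3/2}$, a union bound gives codebooks for which $r^{-3}\sum_kf_k$ exceeds its mean by at most $3\epsilon$, for all messages and throughout the set. Now substitute any jamming function and integrate over $\hat S^n$. The maximal error of this code is at most $3\epsilon+o(1)$.

\subsubsection{Generating the key from the state}
The encoder above does not use $S_n$, and the decoder does not use $Y_n$. Both random choices, $K$ and $L$, can be made with a single variable that is uniform on $[0,1)$. We replace this variable by the fractional part of $nS_n$.

Given $\hat S^n$, the variable $nS_n$ is independent of $S^{n-1}$, and it is Gaussian with variance $n^2D$. Its density has total variation $2/(n\sqrt{2\pi D})$ as a function on $\mathbb R$. The density of its fractional part is a Riemann sum of this density with unit spacing, so it differs from $1$ by at most that amount. The replacement thus changes every error probability by $O(1/n)$, and the encoder is now deterministic. Since $\epsilon$ is arbitrary, $R$ is achievable.
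\end{proof}

\section{Conclusions}\label{sec:concl}
A state that is known only at the transmitter protects against forgery as well as an additional channel input would, at a vanishing cost in rate. This determines the capacity of dirty paper coding against a jammer without shared randomness. It also gives the capacity of the finite-alphabet Gel'fand--Pinsker AVC when the jamming cost is consistent. Three cases are not settled here: the threshold values $\Lambda=\Lambda^*$ and, for $D<(Q-D)\sqrt{P/Q}$ or more generally whenever the bound \eqref{eq:gcap} is positive there, $\Lambda=\Lambda^*_{\rm G}$; inconsistent jamming costs, for which Theorems~\ref{thm:lower} and~\ref{thm:upper} hold but are not shown to meet; and a jammer that knows the state exactly.

\appendices
\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}
Fix $P_{USX}\in\cl G_{\rm L}$ and a rate $R$ with $0<R<\min_{q\in\cl Q}\I(U;Y_q)-\I(U;S)$. Choose $R'>\I(U;S)$ and $\delta>0$ such that
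\begin{equation}\label{eq:rates}
R+R'+2\delta<\min_{q\in\cl Q}\I(U;Y_q).
\end{equation}

\subsection{A Pairwise Test}
Choose $\beta>0$ with $\Lambda+\beta<\Lambda_0(V,P_U)$. The kernels of cost at most $\Lambda+\beta$ under $P_U$ form a nonempty compact convex set. The linear map $p\mapsto\Delta_p$, defined by
\[
\Delta_p(u,u',y)=P_U(u)P_U(u')\sum_j\big[p(j|u')V(y|u,j)-p(j|u)V(y|u',j)\big],
\]
does not vanish on this set. By the separating hyperplane theorem, there is a function $\psi$ with $\sum_{u,u',y}\psi\,\Delta_p\ge1$ for all these kernels. Let $\varphi(u,u',y)=\psi(u,u',y)-\psi(u',u,y)$. Exchanging the names $u$ and $u'$ in the second term of $\Delta_p$ gives
\begin{equation}\label{eq:sep}
\sum_{u,u',j,y}P_U(u')p(j|u')\,P_U(u)V(y|u,j)\,\varphi(u,u',y)\ge1
\end{equation}
for every kernel of cost at most $\Lambda+\beta$. We say that $u^n$ \emph{beats} $u'^n$ at $y^n$ if $\sum_i\varphi(u_i,u'_i,y_i)>0$. Since $\varphi$ is antisymmetric, two sequences cannot beat each other.

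Let $\bar\varphi=\max|\varphi|$. Choose $\eta>0$ with $\eta<\min_uP_U(u)$, $\eta\max_jc(j)\le\beta$, and $\eta\bar\varphi\le\frac12$. A sequence is \emph{typical} if its type is within $\ell_1$-distance $\eta$ of $P_U$.

For an admissible $j^n$, the \emph{reference experiment} draws $U^n\sim P_U^{\otimes n}$ and then $Y^n\sim V^{\otimes n}(\cdot|U^n,j^n)$. Let $u'^n$ be a fixed typical sequence, and let $p$ be the conditional type of $j^n$ given $u'^n$. The cost of $p$ under $P_U$ is at most $\Lambda+\beta$. The mean of $\frac1n\sum_i\varphi(U_i,u'_i,Y_i)$ is the left-hand side of \eqref{eq:sep} with $P_U(u')$ replaced by the type of $u'^n$, so it is at least $\frac12$. By Hoeffding's inequality,
\begin{equation}\label{eq:beat}
\Pb\big(U^n\text{ does not beat }u'^n\text{ at }Y^n\big)\le e^{-\kappa n},\qquad\kappa\triangleq\frac1{8\bar\varphi^2}.
\end{equation}

\subsection{Codebook Generation}
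For each key $k\in[n^2]$, draw a codebook of sequences $u^n(k,m,\ell)$, $m\in[2^{nR}]$, $\ell\in[2^{nR'}]$. All sequences are independent with distribution $P_U^{\otimes n}$.

\subsection{Encoding}
For now the encoder is stochastic. It chooses a uniform key $K$ and selects $L$ by the likelihood encoder, applied to $u^n(K,m,\cdot)$ and $S^n$. It then draws $X^n$ from $P_{X|US}^{\otimes n}(\cdot|u^n(K,m,L),S^n)$. If $X^n$ violates the input constraint, a zero-cost sequence is sent instead.

\subsection{Decoding}
A sequence is \emph{listed} at $y^n$ if it is typical and its empirical mutual information with $y^n$ is at least $R+R'+\delta$. The receiver looks for an index $(k,m,\ell)$ whose codeword is listed and beats the codewords of all other listed indices. There is at most one such index, and the receiver outputs its message.

We use two properties of this list.
\begin{itemize}
\item[(P1)] In the reference experiment, $U^n$ is listed at $Y^n$ with probability $1-o(1)$, uniformly over admissible $j^n$. Indeed, the joint type of $(U^n,Y^n)$ has mean $P_U(u)\sum_jq(j)V(y|u,j)$, where $q\in\cl Q$ is the type of $j^n$. Its entries have variance at most $1/n$. The claim follows from \eqref{eq:rates} and the uniform continuity of mutual information.
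\item[(P2)] For each fixed $y^n$, a sequence drawn from $P_U^{\otimes n}$ is listed with probability at most $(n+1)^{|\cl U||\cl Y|}2^{-n(R+R'+\delta)}$. This is the standard bound on the probability of a joint type.
\end{itemize}

\subsection{Error Analysis}
Fix $\epsilon>0$. For an admissible $j^n$, define in the reference experiment
\[
f_{j^n}(u'^n)\triangleq\Pb\big(u'^n\text{ is listed at }Y^n\text{ and }U^n\text{ does not beat }u'^n\text{ at }Y^n\big).
\]
Let $F_{j^n}$ be the sum of $f_{j^n}$ over all codewords of all $n^2$ codebooks. Its terms are independent. They lie in $[0,e^{-\kappa n}]$ by \eqref{eq:beat}, and $\E F_{j^n}=o(1)$ uniformly by (P2). Since $e^a\le1+2a$ on $[0,1]$, Markov's inequality applied to $\exp(e^{\kappa n}F_{j^n})$ gives
\begin{equation}\label{eq:F}
\Pb(F_{j^n}>\epsilon)\le\exp\big(-e^{\kappa n}(\epsilon-2\E F_{j^n})\big).
\end{equation}

Now fix $m$ and an admissible $j^n$, and condition on $K=k$. Under the ideal law of Lemma~\ref{lem:le}, and without the replacement of $X^n$, the index $L$ is uniform and $Y^n\sim V^{\otimes n}(\cdot|u^n(k,m,L),j^n)$. For fixed codebooks, the error probability is at most $a_k+b_k^-+b_k^+$, where these quantities are defined as follows.
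\begin{itemize}
\item $a_k$ is the sum, truncated at one, of the total variation distance in Lemma~\ref{lem:le} and the ideal probabilities of three events: the input constraint is violated, the transmitted codeword is not listed, or another index of codebook $k$ is listed.
\item $b_k^-$ is the ideal probability that some codeword of a codebook $k'<k$ is listed and is not beaten by the transmitted codeword.
\item $b_k^+$ is the same probability for the codebooks $k'>k$.
\end{itemize}

Averaged over codebook $k$, the transmitted codeword and the output follow the reference experiment, and they are independent of all other codewords. Hence $\E a_k=o(1)$ uniformly in $(m,j^n)$, by Lemma~\ref{lem:le}, the law of large numbers, (P1), and (P2). For the same reason, the union bound gives
\[
\E\big[b_k^-\,\big|\,\text{codebooks }1,\dots,k-1\big]\le F_{j^n},\qquad
\E\big[b_k^+\,\big|\,\text{codebooks }k+1,\dots,n^2\big]\le F_{j^n}.
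\]

The variables $a_k$ are independent. The variable $b_k^-$ depends only on codebooks $1,\dots,k$, and $b_k^+$ depends only on codebooks $k,\dots,n^2$. All of them lie in $[0,1]$. We apply the Azuma--Hoeffding inequality three times, revealing the codebooks in decreasing order for $b_k^+$. With probability at least $1-3e^{-\epsilon^2n^2/2}$,
\begin{equation}\label{eq:az}
\frac1{n^2}\sum_k\big(a_k+b_k^-+b_k^+\big)\le o(1)+2F_{j^n}+3\epsilon.
\end{equation}
There are only exponentially many pairs $(m,j^n)$. By \eqref{eq:F}, \eqref{eq:az}, and a union bound, some choice of codebooks gives maximal error at most $5\epsilon+o(1)$.

\subsection{Generating the Key from the State}
Fix these codebooks and the decoder. For every pair $(m,s^n)$, run the stochastic encoder once, independently of the other pairs, and freeze its output. The key and the input are now functions of $(m,s^n)$.

For each $(m,j^n)$, the error probability of the frozen encoder is a sum over $s^n$ of independent terms in $[0,P_S^{\otimes n}(s^n)]$. Its mean is the error probability of the stochastic encoder. Let $\rho=\max_sP_S(s)<1$, so that $\sum_{s^n}P_S^{\otimes n}(s^n)^2\le\rho^n$. By Hoeffding's inequality, the sum exceeds its mean by more than $\epsilon$ with probability at most $\exp(-2\epsilon^2\rho^{-n})$. A union bound over $(m,j^n)$ gives a deterministic encoder with maximal error at most $6\epsilon+o(1)$. Since $\epsilon$ is arbitrary, the proof is complete.

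\section{Proof of Theorem~\ref{thm:upper}}\label{app:upper}
For $\cl U=\cl X^{\cl S}$ and $X=U(S)$, write $\Psi(P_{U|S},q)=\I(U;Y_q)-\I(U;S)$. This function is continuous, and it is convex in $q$. The following lemma is standard, and we include its short proof.

\begin{lemma}\label{lem:strat}
For any finite-valued $(U,X,S)$ there is a $P_{U^*|S}$ on $\cl X^{\cl S}$ such that $(U^*(S),S)$ has the law of $(X,S)$ and
\[
\I(U;Y_q)-\I(U;S)\le\Psi(P_{U^*|S},q)\qquad\text{for all }q.
\]
Moreover, $\Psi$ is concave in $P_{U|S}$.
\end{lemma}

\begin{proof}
Write $X=f(U,\Omega,S)$ with a finite-valued $\Omega$ that is independent of $(U,S)$ \cite[App.~B]{EK}. Let $U'=(U,\Omega)$ and $U^*=f(U',\cdot)$. Then $\I(U';S)=\I(U;S)$ and $\I(U';Y_q)\ge\I(U;Y_q)$. Given $U^*$, the variables $U'-S-Y_q$ form a Markov chain, so $\I(U';Y_q|U^*)\le\I(U';S|U^*)$. Since $U^*$ is a function of $U'$, the chain rule gives
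\[
\I(U';Y_q)-\I(U';S)\le\I(U^*;Y_q)-\I(U^*;S).
\]
For concavity, let $\Theta$ be independent of $S$ and select one of two kernels $P_{U^*|S}$. Apply the last inequality to $U'=(\Theta,U^*)$. Its left-hand side is at least the average of the two values of $\Psi$, and its right-hand side is the value at the mixture.
\end{proof}

Consider codes of rate $R>0$ with stochastic encoders and average error $\epsilon_n\to0$. Let $M$ be uniform, let $T_i=(X_i,S_i)$, and let $\bar P_n=\frac1n\sum_iP_{T_i}$. This distribution does not depend on the jammer. Its state marginal is $P_S$, and its input cost is at most $\Gamma$. Passing to a subsequence, we assume that $\bar P_n\to\bar P$.

\subsection{The Forgery Attack}
We show that $\Lambda_0(W,\bar P)\ge\Lambda$. Suppose not. Then there are $\epsilon>0$ and a kernel $p$ that symmetrizes $W$ and has cost at most $\Lambda-\epsilon$ under $\bar P_n$ for all large $n$. Define the event
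\[
\cl A=\Big\{\frac1n\sum_i\sum_jp(j|T_i)c(j)\le\Lambda-\frac\epsilon2\Big\}.
\]
By Markov's inequality, $\Pb(\cl A)\ge\epsilon/(2\Lambda)$.

The jammer draws an independent copy $(M',T'^n)$ of $(M,T^n)$, and then draws $J^n\sim\prod_ip(\cdot|T_i')$. Let $\cl A'$ be the event $\cl A$ for this copy. By \eqref{eq:sym}, the conditional law of $Y^n$ is unchanged when $(M,T^n)$ and $(M',T'^n)$ are exchanged. On the event $\cl A\cap\cl A'\cap\{M\ne M'\}$, the decoder therefore outputs $M$ and $M'$ with equal probability. Hence
\[
\Pb(\hat M\ne M,\ \cl A')\ge\frac12\Big(\Pb(\cl A)^2-\frac1{|\cl M|}\Big).
\]
On $\cl A'$, the sequence $J^n$ is admissible with probability $1-o(1)$ by Chebyshev's inequality. It is also independent of $(M,T^n)$. The left-hand side is thus at most $\epsilon_n+o(1)$, which is a contradiction.

\subsection{The Noise Attack}
Let $J^n$ be i.i.d.\ according to a distribution $q$ with $\sum_jq(j)c(j)<\Lambda$. It is admissible with probability $1-o(1)$, so the error probability still vanishes. Then
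\begin{align*}
nR&\overset{(a)}{\le}\I(M;Y^n)+o(n)\\
&\overset{(b)}{\le}\sum_{i=1}^n\big[\I(U_i;Y_i)-\I(U_i;S_i)\big]+o(n)\\
&\overset{(c)}{\le}n\,\Psi\big(P^{(n)}_{U|S},q\big)+o(n),
\end{align*}
where
\begin{itemize}
\item[$(a)$] follows from Fano's inequality;
\item[$(b)$] is the Gel'fand--Pinsker converse \cite{GP}, \cite[Sec.~7.6]{EK}, with $U_i=(M,Y^{i-1},S_{i+1}^n)$;
\item[$(c)$] follows by adjoining a uniform time index to $U_i$ and applying Lemma~\ref{lem:strat}, which gives a kernel $P^{(n)}_{U|S}$ that induces the law $\bar P_n$ on $(X,S)$.
\end{itemize}

Let $\cl P$ be the compact convex set of kernels $P_{U|S}$ that induce $\bar P$. Taking a convergent subsequence of $P^{(n)}_{U|S}$ gives $R\le\max_{\cl P}\Psi(\cdot,q)$. By continuity, this holds for all $q\in\cl Q$. The function $\Psi$ is concave in its first argument and convex in its second, so the minimax theorem \cite{Sion} yields
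\[
R\le\min_{q\in\cl Q}\max_{\cl P}\Psi=\max_{\cl P}\min_{q\in\cl Q}\Psi.
\]
Every kernel in $\cl P$ defines an element of $\cl G_{\rm U}$, and hence $R\in\cl F_{\rm U}$.

\section{Proof of the Upper Bounds in Theorem~\ref{thm:gauss}}\label{app:gauss}
Consider codes of rate $R>0$ with stochastic encoders and average error $\epsilon_n\to0$, and let $M$ be uniform. Define
\[
\gamma_n=\frac{\E\langle X^n,S^n\rangle}{nQ},\qquad X^{*n}=X^n-\gamma_nS^n,\qquad P_n^*=\frac1n\E\|X^{*n}\|^2.
\]
Then $\E\langle X^{*n},S^n\rangle=0$ and $P_n^*+\gamma_n^2Q\le P$. The input depends on $E^n$ only through $S^n$, so $\E[E^n|S^n,X^n]=(D/Q)S^n$. It follows that $\E\langle X^{*n},E^n\rangle=0$. Passing to a subsequence, we assume that $(P^*_n,\gamma_n)\to(P^*,\gamma)$.

\subsection{The Forgery Attack}
Let
\[
\Xi^n=X^n+S^n-(1+\gamma_n)\hat S^n=X^{*n}+(1+\gamma_n)E^n,
\]
so that $\frac1n\E\|\Xi^n\|^2=P_n^*+(1+\gamma_n)^2D$. Let $\cl A=\{\|\Xi^n\|^2\le n\Lambda\}$.

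The jammer draws a fresh message $M'$ and a fresh error sequence $E'^n$. It runs the encoder on $(M',\hat S^n+E'^n)$ and forms the corresponding $\Xi'^n$ and $\cl A'$. It sends $\Xi'^n$ on $\cl A'$ and zeros otherwise. Given $\hat S^n$, the pairs $(M,\Xi^n)$ and $(M',\Xi'^n)$ are independent and identically distributed. On $\cl A\cap\cl A'$, the output
\[
Y^n=(1+\gamma_n)\hat S^n+\Xi^n+\Xi'^n+Z^n
\]
is symmetric in the two pairs. Therefore,
\[
\epsilon_n\ge\frac12\Big(\Pb(\cl A\cap\cl A')-\frac1{|\cl M|}\Big)\ge\frac12\Big(\Pb(\cl A)^2-\frac1{|\cl M|}\Big),
\]
where the last step uses $\Pb(\cl A\cap\cl A')=\E[\Pb(\cl A|\hat S^n)^2]$ and Jensen's inequality. So $\Pb(\cl A)\to0$. Since $\E\|\Xi^n\|^2\ge n\Lambda(1-\Pb(\cl A))$, we obtain
\[
\Lambda\le P^*+(1+\gamma)^2D\le\Phi(|\gamma|).
\]
This is impossible if $\Lambda>\Lambda^*_{\rm G}$, so $C_{\rm G}=0$ in that case. Otherwise it implies $|\gamma|\ge\gamma_\Lambda$, and hence
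\begin{equation}\label{eq:Pstar}
P^*\le P-\gamma_\Lambda^2Q.
\end{equation}

\subsection{The Noise Attack}
Let $J^n$ be i.i.d.\ $\cl N(0,\Lambda')$ with $\Lambda'<\Lambda$. It satisfies the power constraint with probability $1-o(1)$, so the error probability still vanishes. With $h$ denoting differential entropy,
\begin{align*}
nR&\overset{(a)}{\le}\I(M;Y^n|S^n)+o(n)\\
&\overset{(b)}{\le}h(X^{*n}+J^n+Z^n)-h(J^n+Z^n)+o(n)\\
&\overset{(c)}{\le}\frac n2\log\Big(1+\frac{P_n^*}{\Lambda'+\sigma^2}\Big)+o(n),
\end{align*}
where
\begin{itemize}
\item[$(a)$] follows from Fano's inequality and the independence of $M$ and $S^n$;
\item[$(b)$] follows since $Y^n-(1+\gamma_n)S^n=X^{*n}+J^n+Z^n$ and conditioning does not increase entropy;
\item[$(c)$] follows since the Gaussian distribution maximizes entropy under a power constraint.
\end{itemize}
Letting $n\to\infty$ and then $\Lambda'\to\Lambda$, and using \eqref{eq:Pstar}, shows that $R$ is at most the right-hand side of \eqref{eq:gcap}.

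\begin{thebibliography}{99}
\bibitem{BBT} D. Blackwell, L. Breiman, and A. J. Thomasian, ``The capacities of certain channel classes under random coding,'' \emph{Ann. Math. Statist.}, vol. 31, 1960.
\bibitem{Ericson} T. Ericson, ``Exponential error bounds for random codes in the arbitrarily varying channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 31, 1985.
\bibitem{CN88} I. Csisz\'ar and P. Narayan, ``The capacity of the arbitrarily varying channel revisited: Positivity, constraints,'' \emph{IEEE Trans. Inf. Theory}, vol. 34, 1988.
\bibitem{HN87} B. Hughes and P. Narayan, ``Gaussian arbitrarily varying channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 33, 1987.
\bibitem{CN91} I. Csisz\'ar and P. Narayan, ``Capacity of the Gaussian arbitrarily varying channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 37, 1991.
\bibitem{Ahlswede78} R. Ahlswede, ``Elimination of correlation in random codes for arbitrarily varying channels,'' \emph{Z. Wahrsch. Verw. Gebiete}, vol. 44, 1978.
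\bibitem{SG} A. D. Sarwate and M. Gastpar, ``Relaxing the Gaussian AVC,'' arXiv:1209.2755, 2012.
\bibitem{BDP} A. J. Budkuley, B. K. Dey, and V. M. Prabhakaran, ``Communication in the presence of a state-aware adversary,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, 2017.
\bibitem{AC97} R. Ahlswede and N. Cai, ``Correlated sources help transmission over an arbitrarily varying channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 43, 1997.
\bibitem{Ahlswede86} R. Ahlswede, ``Arbitrarily varying channels with states sequence known to the sender,'' \emph{IEEE Trans. Inf. Theory}, vol. 32, 1986.
\bibitem{PS19} U. Pereg and Y. Steinberg, ``The arbitrarily varying channel under constraints with side information at the encoder,'' \emph{IEEE Trans. Inf. Theory}, vol. 65, 2019.
\bibitem{Costa} M. H. M. Costa, ``Writing on dirty paper,'' \emph{IEEE Trans. Inf. Theory}, vol. 29, 1983.
\bibitem{GP} S. I. Gel'fand and M. S. Pinsker, ``Coding for channel with random parameters,'' \emph{Probl. Control Inf. Theory}, vol. 9, 1980.
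\bibitem{ZW} H. ZivariFard and X. Wang, ``Covert communication via action-dependent states,'' arXiv:2501.13212, 2025.
\bibitem{Keyless} H. ZivariFard, M. R. Bloch, and A. Nosratinia, ``Keyless covert communication via channel state information,'' \emph{IEEE Trans. Inf. Theory}, vol. 68, 2022.
\bibitem{Graves} E. Graves, A. Beemer, J. Kliewer, O. Kosut, and P. L. Yu, ``Keyless authentication for AWGN channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 69, 2023.
\bibitem{Cuff} P. Cuff, ``Distributed channel synthesis,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, 2013.
\bibitem{SCP} E. C. Song, P. Cuff, and H. V. Poor, ``The likelihood encoder for lossy compression,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, 2016.
\bibitem{Ahlswede70} R. Ahlswede, ``A note on the existence of the weak capacity for channels with arbitrarily varying channel probability functions and its relation to Shannon's zero error capacity,'' \emph{Ann. Math. Statist.}, vol. 41, 1970.
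\bibitem{BCW} R. J. Barron, B. Chen, and G. W. Wornell, ``The duality between information embedding and source coding with side information and some applications,'' \emph{IEEE Trans. Inf. Theory}, vol. 49, 2003.
\bibitem{EK} A. El Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge University Press, 2011.
\bibitem{Sion} M. Sion, ``On general minimax theorems,'' \emph{Pacific J. Math.}, vol. 8, 1958.
\end{thebibliography}
\end{document}
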